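\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\ls}{\lesssim}

\begin{document}
\title[2D stationary Navier--Stokes equations around a uniform flow]
{Sharp well-posedness and unconditional uniqueness for the two-dimensional stationary Navier--Stokes equations around a uniform flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary Navier--Stokes equations on $\R^2$ around a non-zero constant flow. Fujii and Tsurumi proved that small forces in certain critical anisotropic Besov spaces generate a solution which is unique among small solutions. We determine exactly the exponents $1\le p_1,p_2,q\le\infty$ for which this problem is well-posed, including all endpoints. In the whole well-posed range we prove that the solution is unique among solutions of arbitrary size, although its Dirichlet integral may be infinite. Just outside this range, there are arbitrarily small forces with no solution of any size in the solution space.
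\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the stationary Navier--Stokes system
\begin{equation}\label{NS}
-\Delta v+(v\cdot\nabla)v+\nabla p=f,\qquad \div v=0\qquad\text{in }\R^2,
\end{equation}
where the velocity $v$ and the pressure $p$ are to be found from the force $f$.

The theory depends strongly on the velocity $v_\infty$ at infinity. For $v_\infty=0$, Yamazaki \cite{Ya} constructed solutions under symmetry assumptions, while Fujii \cite{Fu} proved ill-posedness in critical Besov spaces. For the Besov theory in higher dimensions, see Kaneko--Kozono--Shimizu \cite{KKS} and Tsurumi \cite{Ts}. For small $v_\infty\ne0$, Finn--Smith \cite{FS} solved the exterior problem by means of the Oseen linearization; see also Galdi \cite{Ga}. Uniqueness without smallness of the competing solution is more delicate, because the Dirichlet integral does not control the size of a function in the plane. Korobkov--Ren \cite{KR} proved it for the Finn--Smith flows, and Guillod--Korobkov--Ren \cite{GKR} proved it on $\R^2$ for small compactly supported forces. Both results concern solutions with finite Dirichlet integral.

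We take $v_\infty=\alpha e_1$ with $\alpha>0$ and $f=\div F$. With the Helmholtz projection $\mathbb P$, the equation for $u=v-\alpha e_1$ reads
\begin{equation}\label{eq}
-\Delta u+\alpha\partial_1u=\mathbb P\div(F-u\otimes u),\qquad \div u=0 .
\end{equation}
Konieczny--Mucha \cite{KM} studied flows with $v_\infty\neq0$ by regarding $x_1$ as time. From the same viewpoint, Fujii--Tsurumi \cite{FT} introduced critical spaces $D^\alpha_{p_1,p_2;q}$ and $S^\alpha_{p_1,p_2;q}$ of Besov type. They proved that every small $F\in D^\alpha_{p_1,p_2;q}$ has a unique \emph{small} solution in $S^\alpha_{p_1,p_2;q}$ if
\begin{equation}\label{FT}
\max\Big\{\frac13,\frac23\Big(1-\frac1{p_2}\Big)\Big\}<\frac1{p_1}\le\frac12,\qquad 1\le p_2<4,\qquad 1\le q\le\infty .
\end{equation}
Recently, Watanabe \cite{Wa} solved the problem for small $f\in\dot B^0_{1,q}(\R^2)$, with uniqueness among solutions that are small in $L^{3,\infty}$.

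We improve the theorem of \cite{FT} in two main respects. First, we replace \eqref{FT} by a necessary and sufficient condition. It includes exponents $p_1<2$, and on its boundary the answer depends on $q$. Second, we remove the smallness of the solution from the uniqueness statement in the whole range. When $q<\infty$, we also obtain unique solvability for every force in the data space once $\alpha$ is large.

The range is decided by the wake generated by oscillations of unit frequency. This is a high-to-low interaction, as in \cite{BP,Ts}. The uniqueness proof has three steps. We first remove the infinite-energy part of an arbitrary solution by a parametrix transported by that solution itself. The remainder $w$ has small Dirichlet integral. We then join $w$ to zero by the mollified dilations of $w(Rx)$, $R\ge1$. All of them solve \eqref{eq} with small forces, so a continuity argument shows that $w$ itself is small. Finally, we estimate the difference of two solutions.

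Section 2 fixes the notion of solution, and Section 3 contains the function spaces and the main theorems. The estimates are collected in Section 4, and the theorems are proved in Section 5.

\section{Reformulation of the problem}
We write $(\div F)_i=\sum_k\partial_kF_{ik}$, $(\nabla u)_{ik}=\partial_ku_i$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $j_+=\max\{j,0\}$. The norm of $L^p$ is $\n{\cdot}_p$. For $\beta,\gamma\in[0,1]$, the norm of
\[
L^{[\beta,\gamma]}:=L^{1/\beta}(\R_{x_1};L^{1/\gamma}(\R_{x_2}))
\]
is $\n{\cdot}_{[\beta,\gamma]}$. The spectrum of a distribution is the support of its Fourier transform.

Let $\{\Delta_j\}_{j\in\mathbb Z}$ be the Littlewood--Paley decomposition in $x_2$ alone, with symbols supported in $2^{j-1}\le|\xi_2|\le2^{j+1}$. We also use an isotropic decomposition. Fix a real radial $\widehat\rho\in C_c^\infty(\{|\xi|<2\})$ equal to $1$ for $|\xi|\le1$, and put
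\[
\rho_j=4^j\rho(2^j\cdot),\quad P_{\le j}=\rho_j*{},\quad P_{>j}=1-P_{\le j},\quad P_j=P_{\le j}-P_{\le j-1}.
\]

\begin{df}
A \emph{solution} of \eqref{eq} with force $F\in\mathscr S'$ is a divergence-free field $u\in L^2_{\rm uloc}(\R^2)$ such that $-\Delta u+\alpha\partial_1u+\div(u\otimes u-F)$ is curl-free.
\end{df}

The linear solution operator $\D=(\D_1,\D_2)=(-\Delta+\alpha\partial_1)^{-1}\mathbb P\div$ is given by
\begin{equation}\label{symb}
\widehat{\D[G]}=\frac{i\xi^\perp}{|\xi|^2\sigma}\big\{\xi_1\xi_2(\widehat G_{22}-\widehat G_{11})-\xi_2^2\widehat G_{12}+\xi_1^2\widehat G_{21}\big\},\qquad \sigma=|\xi|^2+i\alpha\xi_1 .
\end{equation}
The operators $\Delta_j\D$ and $P_j\D$ act on $\mathscr S'$. Every solution satisfies
\begin{equation}\label{mild}
\Delta_ju=\Delta_j\D[F-u\otimes u]\qquad(j\in\mathbb Z),
\end{equation}
and likewise with $P_j$. This is the mild formulation of \cite{FT}. Conversely, \eqref{mild} makes $u\in L^2_{\rm uloc}$ a solution if $u$, $F$ and $u\otimes u$ are the sums of their blocks $\Delta_j$. The last requirement holds if $u\otimes u\in L^{[\beta,\gamma]}$ with $\gamma>0$.

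As in \cite[Section 2]{FT}, we invert the Fourier transform in $\xi_1$. Since $\xi_1^2=|\xi|^2-\xi_2^2$, the entries of \eqref{symb} are linear combinations of $\xi_1/\sigma$, $\xi_2/\sigma$, $\xi_2^3/(|\xi|^2\sigma)$ and $\xi_1\xi_2^2/(|\xi|^2\sigma)$. Hence the entries of the resulting kernel $\mathcal K(x_1,\xi_2)$ are linear combinations of
\begin{equation}\label{ker}
\partial_1g,\qquad \xi_2g,\qquad \xi_2|\xi_2|\,g*_{x_1}e^{-|\xi_2x_1|},\qquad \xi_2^2\,g*_{x_1}\big(e^{-|\xi_2x_1|}\operatorname{sgn}x_1\big),
\end{equation}
where
\[
g=\frac{e^{\lambda_\mp x_1}}{\sqrt{\alpha^2+4\xi_2^2}}\quad(\pm x_1>0),\qquad \lambda_\pm=\frac{\alpha\pm\sqrt{\alpha^2+4\xi_2^2}}2 .
\]

\section{Main results}
For $1\le p_1,p_2,q\le\infty$, we set
\[
a=\frac1{p_1},\quad b=\frac1{p_2},\quad a_*=\min\Big\{a,\frac12\Big\},\quad b_*=\min\Big\{b,\frac12\Big\},\quad \nu_j=\min\Big\{2^j,\frac{4^j}{\alpha}\Big\}.
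\]
Up to a factor $2$, the norms of the spaces $D=D^\alpha_{p_1,p_2;q}$ and $S=S^\alpha_{p_1,p_2;q}$ of \cite{FT} are
\begin{align*}
\n F_D&=\big\|\,2^{j(a+b-2)}\max\{1,2^j/\alpha\}^a\n{\Delta_jF}_{[a,b]}\big\|_{\ell^q},\\
\n u_S&=\big\|\,2^{j(a+b-1)}\max\{1,2^j/\alpha\}^a\n{\Delta_ju}_{[a,b]}\big\|_{\ell^q}.
\end{align*}
If $p_1<2$, elements of $S$ need not be locally square integrable. We therefore add an $L^2_{x_1}$ bound, which the linear solution satisfies automatically. Let $\n u_{\tS}=\n{N_j(u)}_{\ell^q}$, where
\[
N_j(u)=2^{j(a+b-1)}\max\{1,2^j/\alpha\}^a\max\big\{\n{\Delta_ju}_{[a,b]},\ \nu_j^{a_*-a}\n{\Delta_ju}_{[a_*,b]}\big\}.
\]
Thus $\tS\subset S$, and $\tS=S$ for $p_1\ge2$. Elements of these spaces are understood to be the sums in $\mathscr S'$ of their blocks $\Delta_j$.

\begin{df}
The triple $(p_1,p_2,q)$ is \emph{admissible} if one of the following holds:
\begin{enumerate}
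\item $2<p_1\le3$ and $\frac3{p_1}+\frac2{\max\{p_2,2\}}\ge2$, with $q\ge p_1/2$ if this sum equals $2$;
\item $1<p_1\le2$ and $p_2\le2p_1$, with $q\ge p_1$ if $p_2=2p_1$;
\item $p_1=1$, $p_2\le2$ and $q=\infty$.
\end{enumerate}
\end{df}
Equivalently, either $\kappa>0$, or $\kappa=0$ and $q\ge q_c$, where
\[
\kappa=4a_*+2b_*-a-2,\qquad
q_c=\begin{cases}p_1/2&(p_1>2),\\ p_2/2&(p_1\le2<p_2),\\ \infty&(p_1,p_2\le2).\end{cases}
\]
Condition \eqref{FT} is the case $p_1\ge2$, $\kappa>0$.

\begin{thm}\label{T1}
Let $(p_1,p_2,q)$ be admissible.
\begin{enumerate}
\item There is $\delta=\delta(p_1,p_2,q)>0$ such that, for all $\alpha>0$ and $\n F_D\le\delta$, the system \eqref{eq} has exactly one solution in the whole space $\tS$. The map $F\mapsto u$ is Lipschitz continuous from this ball to $\tS$.
\item If $q<\infty$, then for every $F\in D^1_{p_1,p_2;q}$ there is $\alpha_0$ such that \eqref{eq} has exactly one solution in $\tS$ for each $\alpha\ge\alpha_0$.
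\end{enumerate}
\end{thm}

\begin{thm}\label{T2}
Let $\alpha>0$, and suppose that $(p_1,p_2,q)$ is not admissible.
\begin{enumerate}
\item If $2a_*+b_*>1$, there are arbitrarily small $F\in D$ with no solution in $\tS$.
\item If $p_1<2$ and $p_2=\infty$, there is $\varepsilon>0$ such that some arbitrarily small $F\in D$ have no solution with $\n u_{\tS}\le\varepsilon$.
\item In all remaining cases, for every $m>0$ there are solutions with $\n u_{\tS}=m$ whose forces are arbitrarily small in $D$.
\end{enumerate}
\end{thm}

The uniqueness in Theorem \ref{T1} comes from a more general result. Let $\ell^pL^r$ be the space with norm $\big\|\n f_{L^r(B(x,1))}\big\|_{L^p_x}$, and put $\A_r=\ell^4L^r$.

\begin{thm}\label{T3}
Let $2<r\le4$ and $\alpha=1$. There is $\delta=\delta(r)>0$ such that \eqref{eq} has at most one solution in $\A_r$ whenever $F=F'+F''$ with
\begin{equation}\label{small}
\sup_{j\in\mathbb Z}2^{-3j/2}\n{P_jF'}_4+\sum_{j\ge1}2^{-j}\n{P_jF'}_{\A_r}+\n{F''}_2\le\delta .
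\end{equation}
\end{thm}

\begin{rem}\label{rem}
We add some comments on these statements.
\begin{enumerate}
\item Call \eqref{eq} well-posed if every small $F\in D$ has a unique solution in a fixed ball of $\tS$, depending continuously on $F$. By Theorems \ref{T1} and \ref{T2}, this holds if and only if $(p_1,p_2,q)$ is admissible.
\item The scaling $(u,F,\alpha)\mapsto(\lambda u(\lambda\cdot),\lambda^2F(\lambda\cdot),\lambda\alpha)$ preserves \eqref{eq}, and it preserves the norms of $D$ and $\tS$ up to absolute constants. From now on $\alpha=1$ unless stated otherwise.
\item The space $\A_r$ contains $L^r+L^4$. Hence $\n F_2\le\delta\alpha$ implies uniqueness in all of $L^r+L^4$, with no support or decay condition on $F$. Since $\dot B^0_{1,q}\subset\dot H^{-1}$ for $q\le2$, the solution of \cite[Theorem 1.1]{Wa} is unique in all of $L^{3,\infty}$ for such $q$ and sufficiently small forces. On the other hand, \cite{GKR,Wa} also allow a non-zero total force, which we do not consider.
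\item We do not prove existence for large $F$ with $\alpha$ fixed. This is the whole-plane form of Leray's problem, stated as open in \cite{GKR}.
\end{enumerate}
\end{rem}

\section{Key estimates}
\subsection{Linear estimates}
Estimates \eqref{L0} and \eqref{L1} below are variants of \cite[Lemmas 4.1 and 4.2]{FT}.

\begin{lemm}
There is $c>0$ such that, with $k_j(x_1)=2^{-j}\nu_je^{-c\nu_j|x_1|}+1_{j\le0}\,e^{-c|x_1|}$,
\begin{equation}\label{L0}
\n{\Delta_j\D[G]}_{L^p_{x_2}}\ls k_j*_{x_1}\n{\Delta_jG}_{L^p_{x_2}}\qquad(1\le p\le\infty).
\end{equation}
For $\beta\le\beta'$ and $\gamma\le\gamma'$, we have
\begin{equation}\label{L1}
\n{\Delta_j\D[G]}_{[\beta,\gamma]}\ls\big(2^{-j}\nu_j^{\beta'-\beta}+1_{j\le0}\big)2^{j(\gamma'-\gamma)}\n{\Delta_jG}_{[\beta',\gamma']},
\end{equation}
and the term $1_{j\le0}$ may be dropped if $\beta'-\beta\le1/2$. Moreover,
\begin{equation}\label{L2}
\n{\D[G]}_{[\beta,1/2]}\ls\n G_{[\beta+1/4,1]}\qquad(0<\beta<3/4).
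\end{equation}
\end{lemm}
\begin{proof}
For $|\xi_2|\sim2^j$ we have $-\lambda_-\sim\nu_j$, $\lambda_+\sim2^{j_+}$ and $|\xi_2\partial_{\xi_2}\lambda_\pm|\ls|\lambda_\pm|$. So \eqref{ker} gives $|\mathcal K|+|\xi_2\partial_{\xi_2}\mathcal K|\ls k_j(x_1)$ there. A symbol $m$ supported in $|\xi_2|\sim2^j$ has a kernel of $L^1$ norm $\ls\n{m(2^j\cdot)}_{H^1}$, which proves \eqref{L0}. The Young and Bernstein inequalities give \eqref{L1}. Finally,
\[
\n{\mathcal K(x_1,\cdot)}_{L^2}^2\ls\sum_j2^jk_j(x_1)^2\ls|x_1|^{-3/2},
\]
and \eqref{L2} follows from the Hardy--Littlewood--Sobolev inequality in $x_1$.
\end{proof}

We also use the classical Oseen estimates \cite[Theorem VII.4.1]{Ga}. The multipliers $\xi_1/\sigma$ and $\xi_i\xi_k/\sigma$ are bounded on $L^p$ for $1<p<\infty$, and $\xi_k/\sigma$ maps $L^p$ to $L^{3p/(3-p)}$ for $1<p<3$. Put
\[
\n w_X=\n{w_1}_6+\n{w_2}_3 .
\]

\begin{lemm}\label{Oseen}
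For $1<p<\infty$, the operator $\D_2$ is bounded on $L^p$, and so is the restriction of $\D$ to diagonal tensors. Furthermore $\n{\D[G]}_X\ls\n G_2$, and
\begin{equation}\label{L3}
\n{P_j\D[G]}_t\ls2^{j(3/p-3/t-1)}\n G_p\qquad\Big(1<p<3,\ p\le t\le\frac{3p}{3-p}\Big).
\end{equation}
\end{lemm}
\begin{proof}
In the first two assertions, the symbol \eqref{symb} is $\xi_1/\sigma$ times Riesz symbols. Next, $\D$ maps $L^2$ to $L^6$, so $\D_2$ maps $L^2$ to $L^2\cap L^6\subset L^3$. Estimate \eqref{L3} holds for the two extreme values of $t$, and hence in between.
\end{proof}

\subsection{Nonlinear estimates}
Set $M_j=2^{j(a+b-2)+aj_+}\nu_j^{2a_*-a}$. The numbers $a-a_*$, $2a_*-a$ and $a_*$ lie in $[0,1/2]$, so \eqref{L1} yields
\begin{equation}\label{N}
N_j(\D[F])\ls2^{j(a+b-2)+aj_+}\n{\Delta_jF}_{[a,b]},\qquad N_j(\D[G])\ls M_j\n{\Delta_jG}_{[2a_*,b]}.
\end{equation}
In particular $\n{\D[F]}_{\tS}\ls\n F_D$. Let $\omega_k=2^{-ak}$ for $k\ge0$ and $\omega_k=2^{(a-a_*)k}$ for $k\le0$. By the Bernstein inequality,
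\begin{equation}\label{B}
\n{\Delta_ku}_{[a_*,\gamma]}\ls2^{k(1-a_*-\gamma)}\omega_kN_k(u)\qquad(0\le\gamma\le b).
\end{equation}
For $E=L^{[a_*,b_*]}$ and $s=a+a_*+b_*-1$, this reads
\begin{equation}\label{E}
\n{\Delta_ku}_E\ls2^{-sk}N_k(u)\quad(k\ge0),\qquad \n{\Delta_ku}_E\ls2^{(a-\kappa)k/2}N_k(u)\quad(k\le0).
\end{equation}
We always have $\kappa\le a$. If $\kappa\ge0$, then $a\ge1/3$, $b\ge1/4$ and $s\ge a/2\ge1/6$.

For admissible exponents, fix $0<\eta\le1/18$, with $\eta\le\kappa/3$ if $\kappa>0$. Let $Y\supset\tS$ be the Banach space with norm $\n u_Y=\sup_j2^{-\eta|j|}N_j(u)$. By \eqref{B}, the series $\sum\Delta_ku$ converges absolutely in $L^{[a_*,b_*-1/12]}$ for $u\in Y$. So products are defined, and \eqref{mild} characterizes the solutions in $Y$.

\begin{lemm}\label{bil}
For admissible exponents,
\[
\sup_jM_j\n{\Delta_j(u\otimes v)}_{[2a_*,b]}+\n{\D[u\otimes v]}_{\tS}\le C_0\n u_Y\n v_Y .
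\]
\end{lemm}
\begin{proof}
Let $\n u_Y=\n v_Y=1$ and $G=u\otimes v$. Write $G=\Pi+\Pi'$, where $\Pi'=\sum_{|k-l|\le2}\Delta_ku\otimes\Delta_lv$ and $\Pi$ is the sum of the two paraproducts. A direct computation gives
\[
M_j2^{j(2-2a_*-b)}\omega_j^2=2^{-a|j|}\quad(j\in\mathbb Z),\qquad M_j2^{j(2b_*-b)}=2^{\kappa j}\quad(j\le0).
\]
By \eqref{B}, the sum $\sum_{k\le j}\n{\Delta_ku}_{[a_*,0]}$ is $\ls2^{j(1-a_*-\eta)}\omega_j$ for $j\le0$, and $\ls2^{j(1-a_*-a/3)}$ for $j\ge0$. We estimate the other factor by \eqref{B} with $\gamma=b$. Since $\eta\le a/6$, we obtain
\[
M_j\n{\Delta_j\Pi}_{[2a_*,b]}\ls2^{-\eta|j|}.
\]
Put $\epsilon_k=2^{-(s-\eta)k}$ for $k\ge0$ and $\epsilon_k=2^{((a-\kappa)/2-\eta)k}$ for $k\le0$. By \eqref{E},
\[
M_j\n{\Delta_j\Pi'}_{[2a_*,b]}\ls M_j2^{j(2b_*-b)}\sum_{k\ge j-5}\epsilon_k^2\ls
\begin{cases}2^{-(a-2\eta)j}&(j\ge0),\\ 2^{(\kappa-2\eta)j}&(j\le0).\end{cases}
\]
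In view of \eqref{N}, only the case $\kappa=0$, $j\le0$ remains.

In that case $\sum\epsilon_k<\infty$, so $\n G_{[2a_*,2b_*]}\ls1$. The Bernstein inequality gives $M_j\n{\Delta_jG}_{[2a_*,b]}\ls1$, which suffices if $q_c=\infty$. Otherwise we use the following form of Jawerth's embedding \cite{Ja}: for $2<p<\infty$ and $k\in L^1\cap L^\infty(\R)$,
\begin{equation}\label{J}
\big\|\,2^{-j/p}\n{2^jk(2^j\cdot)*g}_p\big\|_{\ell^{p/2}}\ls\n g_{p/2}.
\end{equation}
It follows by real interpolation from $\n{2^jk(2^j\cdot)*g}_p\ls2^{j(1/t-1/p)}\n g_t$ with $t=1$ and $t=p$.

If $p_1>2$, put $g=\n G_{L^{1/(2b_*)}_{x_2}}\in L^{p_1/2}(\R)$. Since $a+2b_*-1=1-2a>0$, estimate \eqref{L0} gives
\[
N_j(\D[G])\ls4^{-ja}\n{4^je^{-c4^j|\cdot|}*g}_{p_1}+2^{j(1-2a)}\n g_{p_1/2}.
\]
By \eqref{J}, this sequence $(j\le0)$ is bounded in $\ell^{p_1/2}$. If $p_1\le2<p_2$, then \eqref{N} gives $N_j(\D[G])\ls2^{-jb}\n{\Delta_jG}_{[1,b]}$. This is bounded in $\ell^{p_2/2}$ by Minkowski's inequality and \eqref{J} in $x_2$.
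\end{proof}

\begin{lemm}\label{emb}
Let the exponents be admissible, $F\in D$ and $r=9/4$. Then every solution $u\in\tS$ belongs to $\A_r$. The left-hand side of \eqref{small} with $F'=F$, $F''=0$ is $\ls\n F_D$.
\end{lemm}
\begin{proof}
Let $\beta=a_*-1/18$ and $\gamma=\min\{b,4/9\}$, so that $1/4\le\beta,\gamma\le1/r$. For unit lattice intervals $I,J$, the H\"older and Minkowski inequalities give
\[
\big\|\n f_{L^r(I\times J)}\big\|_{\ell^{1/\gamma}_J}\le\n f_{L^{1/\beta}(I;L^{1/\gamma}(\R))}.
\]
Hence $L^{[\beta,\gamma]}\subset\A_r$. We estimate \eqref{mild} as in \eqref{N}, but with $\beta$ in place of $a_*$ on the left of \eqref{L1}. This costs at most a factor $C2^{k_+/18}$ in the $k$-th block. By Lemma \ref{bil},
\[
\n{\Delta_ku}_{[\beta,\gamma]}\le C(u,F)\,2^{k_+/18}2^{k(1-a_*-\gamma)}\omega_k\le C(u,F)\,2^{-|k|/18},
\]
so $u\in\A_r$. Next, for $\beta'\le a$ and $\gamma'\le b_*$, the Bernstein inequality gives
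\[
\n{P_jF}_{[\beta',\gamma']}\ls2^{j(a-\beta')}\sum_{k\le j+2}2^{k(2-a-\gamma')-ak_+}\n F_D .
\]
The choice $\beta'=\gamma'=1/4$ bounds the first term of \eqref{small}. The choice $(\beta',\gamma')=(\beta,\gamma)$ bounds the second, because $a-\beta<1$ and $a+\beta+\gamma>1$.
\end{proof}

\subsection{Estimates for solutions of arbitrary size}
Fix $2<r\le4$ and write $\A=\A_r$. The norm of $\ell^pL^r$ is equivalent to the $\ell^p$ sum of the $L^r$ norms on unit squares. These spaces grow with $p$, shrink with $r$, and obey the H\"older and Young inequalities in each index. For functions with spectrum in a fixed ball, the norm of $\ell^pL^r$ is equivalent to that of $L^p$.

We use two standard devices. The first is the identity, in the spirit of \cite{CET},
\begin{equation}\label{R}
\begin{split}
\mathcal R_m(u)&:=P_{\le m}(u\otimes u)-P_{\le m}u\otimes P_{\le m}u\\
&\phantom{:}=\frac12\iint\rho_m(h)\rho_m(h')\big(u(\cdot-h)-u(\cdot-h')\big)^{\otimes2}\,dh\,dh' .
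\end{split}
\end{equation}
The second is the use of flows and commutators for transport-diffusion equations; compare \cite[Chapter 3]{BCD}. Let $v$ be smooth and divergence-free, and bounded with all its derivatives. Let $T_t=e^{-tv\cdot\nabla}$ be composition with its backward flow. The flow preserves area and has Lipschitz constant at most $e^{t\n{\nabla v}_\infty}$. Therefore
\begin{equation}\label{flow}
\n{T_tg}_4=\n g_4,\qquad \n{T_tg}_\A\ls e^{2t\n{\nabla v}_\infty}\n g_\A .
\end{equation}
Let $K_t$ be $e^{t\Delta}\mathbb PP_j$ or $e^{t\Delta}\mathbb P(P_{j-1}+P_j+P_{j+1})$. Its kernel satisfies
\[
|\nabla^mK_t(x)|\ls2^{(2+m)j}e^{-c4^jt}(1+2^j|x|)^{-5}.
\]
Since $[v\cdot\nabla,K_t]g(x)=\int(v(x)-v(x-h))\cdot\nabla K_t(h)\,g(x-h)\,dh$, we have
\begin{equation}\label{com}
\begin{split}
\n{[v\cdot\nabla,K_t]g}_2&\ls e^{-c4^jt}\n{\nabla v}_4\n g_4,\\
\n{[v\cdot\nabla,K_t]g}_\A&\ls e^{-c4^jt}\n{\nabla v}_\infty\n g_\A .
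\end{split}
\end{equation}
The size of $v$ itself does not appear in these bounds.

\begin{lemm}\label{low}
There are absolute constants $\varepsilon_0,C>0$ with the following property. Let $\alpha>0$ and $\varepsilon\le\varepsilon_0$. Let $u\in L^4$ be a solution with spectrum in $|\xi|\le2$ and force $H+\tau$, where
\[
\n{P_jH}_4\le\varepsilon2^{3j/2}\ \ (j\le1),\qquad P_jH=0\ \ (j\ge2),\qquad \n\tau_2\le\varepsilon .
\]
Then $u=V+w$, where $V,w\in L^4$ have spectra in $|\xi|\le8$, the field $w$ is a solution with some force $G$, and
\[
\sup_j2^{-j/2}\n{P_jV}_4+\n{\nabla w}_2+\n G_2\le C\varepsilon .
\]
\end{lemm}
\begin{proof}
For $j\le1$, let $f_j=P_j\mathbb P\div H$ and $v^j=\alpha e_1+P_{\le j-5}u$. With $T_t=e^{-tv^j\cdot\nabla}$ and $K_t=e^{t\Delta}\mathbb P(P_{j-1}+P_j+P_{j+1})$, define
\[
V_j=\int_0^\infty K_tT_tf_j\,dt,\qquad Q_j=\int_0^\infty[v^j\cdot\nabla,K_t]T_tf_j\,dt .
\]
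Both have spectra in $|\xi|\sim2^j$, and $\div V_j=0$. Integrating $\frac d{dt}K_tT_tf_j$, we find
\[
-\Delta V_j+v^j\cdot\nabla V_j=f_j+Q_j .
\]
By \eqref{flow} and \eqref{com},
\[
\n{V_j}_4\ls\varepsilon2^{j/2},\qquad \n{Q_j}_2\ls\varepsilon2^{j/2}\n{\nabla P_{\le j-5}u}_4 .
\]
Put $V=\sum_{j\le1}V_j$ and $w=u-V$. After applying any $P_m\mathbb P$, we have
\begin{equation}\label{w}
-\Delta w+\alpha\partial_1w+w\cdot\nabla w=\div\tau-I_1-\div I_2-\div I_3,
\end{equation}
where
\begin{gather*}
I_1=\sum_j(Q_j+V_j\cdot\nabla P_{\le j-5}w),\qquad I_2=\sum_jV_j\otimes P_{>j-5}V,\\
I_3=\sum_k\sum_{j\le k+4}(V_j\otimes P_kw+P_kw\otimes V_j).
\end{gather*}
Since $u,w\in L^4$, the series $I_1$ converges absolutely in $\dot H^{-1}$, and $I_2,I_3$ converge absolutely in $L^2$. So the right-hand side of \eqref{w} equals $\div G$, where $\n G_2$ is its $\dot H^{-1}$ norm. The field $w-\D[G-w\otimes w]$ is a polynomial in $L^4+L^6$, hence zero. Thus $w$ is a solution, $\nabla w\in L^2$ and $\partial_1w\in\dot H^{-1}$.

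We may therefore test the equation with $w$. We have $\langle\partial_1w,w\rangle=0$. Also $\int w\cdot\nabla|w|^2=0$, because a cutoff at radius $R$ produces an error $O(R^{-1/2}\n w_4^3)$. Consequently $d:=\n{\nabla w}_2\le\n G_2$.

Let $d_k=\n{\nabla P_kw}_2$. The $j$-th term of $I_1$ has spectrum in $|\xi|\sim2^j$, and its $\dot H^{-1}$ norm is
\[
\ls\varepsilon2^{-j/2}\big(\n{\nabla P_{\le j-5}V}_4+\n{\nabla P_{\le j-5}w}_4\big)\ls\varepsilon^22^j+\varepsilon\sum_{k\le j}2^{(k-j)/2}d_k .
\]
Hence $\n{I_1}_{\dot H^{-1}}\ls\varepsilon^2+\varepsilon d$. H\"older's inequality gives $\n{I_2}_2\ls\varepsilon^2$. The $k$-th term of $I_3$ has spectrum in $|\xi|\le2^{k+7}$ and $L^{4/3}$ norm $\ls\varepsilon2^{-k/2}d_k$. So
\[
\n{P_mI_3}_2\ls\varepsilon\sum_{k\ge m-8}2^{(m-k)/2}d_k,\qquad \n{I_3}_2\ls\varepsilon d .
\]
Altogether $d\le\n G_2\le C\varepsilon(1+d)$, which proves the lemma.
\end{proof}

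The next lemma turns a small Dirichlet integral into smallness of the field itself. Blow-downs with the Euler scaling also play a role in \cite{GKR}. Here the scaling provides a continuous path to zero.

\begin{lemm}\label{path}
Let $\alpha=1$, and let $w\in L^4$ be a solution with spectrum in $|\xi|\le8$ and force $G$. If $\varepsilon:=\n{\nabla w}_2+\n G_2$ is smaller than an absolute constant, then $\n w_X\ls\varepsilon$.
\end{lemm}
\begin{proof}
By Lemma \ref{Oseen}, $w=\D[G-w\otimes w]\in X$. For $R\ge1$, put $W=w(R\cdot)$ and $w^R=P_{\le3}W$. Modulo gradients,
\[
\partial_1W+\div(W\otimes W)=\div\big[(G+\nabla w)(R\cdot)\big].
\]
Therefore $w^R$ is a solution of \eqref{eq}, still with $\alpha=1$, with force
\[
G^R=P_{\le3}\big[(G+\nabla w)(R\cdot)\big]-\mathcal R_3(W)-\nabla w^R .
\]
We have $\n{\nabla W}_2=\n{\nabla w}_2$. Ladyzhenskaya's inequality then gives $\n{W(\cdot+h)-W}_4\ls|h|^{1/2}\varepsilon$. By \eqref{R}, $\n{G^R}_2\ls\varepsilon$ uniformly in $R$.

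By the Bernstein and H\"older inequalities, $(w_1^R)^2$ has norm $\ls\n{w^R}_X^2$ in $L^3\cap L^6$. The other entries of $w^R\otimes w^R$ obey the same bound in $L^2$. Lemma \ref{Oseen} yields
\[
\n{w^R}_X\le C\varepsilon+C\n{w^R}_X^2\qquad(R\ge1).
\]
The function $R\mapsto\n{w^R}_X$ is continuous, and $\n{w^R}_X\ls R^{-1/3}\n w_X\to0$ as $R\to\infty$. If $4C^2\varepsilon<1$, it follows that $\n{w^R}_X\le2C\varepsilon$ for all $R\ge1$. For $R=1$ we have $w^R=w$.
\end{proof}

\begin{lemm}\label{dec}
Let $\alpha=1$, and assume \eqref{small} with $\delta$ small. Then every solution $u\in\A$ has the form $u=P_{>0}u+V+w$, where $V,w\in L^4$ have spectra in $|\xi|\le8$ and
\[
\n{P_{>0}u}_\A+\sup_j2^{-j/2}\n{P_jV}_4+\n w_X\ls\delta .
\]
\end{lemm}
\begin{proof}
Let $y=y(u)=\sup_{|h|\le1}\n{u(\cdot+h)-u}_\A$. Then $\n{u(\cdot+h)-u}_\A\le(1+|h|)y$ for all $h$. Integrating against the kernels, we get for each fixed $m$
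\begin{equation}\label{y}
\n{P_{>m}u}_\A+\n{\nabla P_{\le m}u}_{L^4\cap L^\infty}\ls y\ls\n{P_{>0}u}_\A+\n{\nabla P_{\le0}u}_4 .
\end{equation}
We first show that there are $y_0,C_1>0$ such that, for \emph{every} $\alpha>0$ and every solution in $\A$ with a force satisfying \eqref{small},
\begin{equation}\label{gap}
y\le y_0\quad\Longrightarrow\quad y\le C_1\delta .
\end{equation}
Let $v=\alpha e_1+P_{\le-5}u$, $u'=P_{>-5}u$, $T_t=e^{-tv\cdot\nabla}$, and $K_t=e^{t\Delta}\mathbb PP_j$ with $j\ge1$. Since $P_j$ annihilates $\Delta v$ and $v\cdot\nabla v$,
\[
K_t(-\Delta u'+v\cdot\nabla u')=K_tg,\qquad g=\div(F-u'\otimes u')-u'\cdot\nabla v .
\]
For small $y_0$, the decay of $K_t$ dominates the growth in \eqref{flow}. Integrating $\frac d{dt}T_tK_tu'$ gives
\[
P_ju=\int_0^\infty T_t\big(K_tg+[v\cdot\nabla,K_t]u'\big)\,dt .
\]
We have $\n{\nabla K_t}_{\ell^1L^{r'}}\ls2^{j(1+2/r)}e^{-c4^jt}$ and $\n{u'\otimes u'}_{\ell^2L^{r/2}}\ls y^2$. With \eqref{com}, this gives
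\[
\n{P_ju}_\A\ls2^{-j}\n{P_jF}_\A+2^{-j(1-2/r)}y^2 .
\]
Since $\n{P_jF''}_\A\ls2^{j/2}\n{F''}_2$ and $r>2$, summation yields $\n{P_{>0}u}_\A\ls\delta+y^2$.

The field $P_{\le0}u\in L^4$ is a solution with force $H+\tau$, where $H=P_{\le0}F'$ and $\tau=P_{\le0}F''-\mathcal R_0(u)$. The tensor $\mathcal R_0(u)$ has spectrum in $|\xi|\le4$, so \eqref{R} gives
\[
\n{\mathcal R_0(u)}_2\ls\n{\mathcal R_0(u)}_{\ell^2L^{r/2}}\ls y^2 .
\]
Lemma \ref{low} applies with $\varepsilon=C(\delta+y^2)$ and gives $\n{\nabla P_{\le0}u}_4\ls\delta+y^2$. By \eqref{y}, $y\ls\delta+y^2$, which proves \eqref{gap}.

Now let $\alpha=1$. For $n\ge0$, the field $u^{(n)}=2^{-n}u(2^{-n}\cdot)$ is a solution with parameter $2^{-n}$ and force $4^{-n}F(2^{-n}\cdot)$. Since $r\le4$, we have $\n{f(2^{-n}\cdot)}_\A\ls2^{2n/r}\n f_\A$. Hence these forces satisfy \eqref{small} with $C\delta$ in place of $\delta$, uniformly in $n$, and
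\[
y(u^{(n)})\ls2^{-n(1-2/r)}\n u_\A\to0 .
\]
Moreover $y(u^{(n-1)})\le Cy(u^{(n)})$. If $C^2C_1\delta\le y_0$, then \eqref{gap} and descending induction give $y(u^{(n)})\le CC_1\delta$ for all $n\ge0$. Thus $y(u)\ls\delta$. It remains to apply Lemma \ref{low} to $P_{\le0}u$ as above, and then Lemma \ref{path}.
\end{proof}

\subsection{Lower bounds}
Fix $\zeta\ne0$ such that $\widehat\zeta$ is smooth, non-negative, even in each variable, and supported in $\{|\xi_1|\le1,\ 1/2\le|\xi_2|\le1\}$. For $j\le-5$, put
\[
J_j(g)=\int g(x)\,\zeta(4^jx_1,2^jx_2)\,dx,\qquad \widetilde N_j(u)=\sum_{|k-j|\le2}N_k(u).
\]
H\"older's inequality gives
\begin{equation}\label{H}
|J_j(g)|\ls2^{j(2\beta+\gamma-3)}\n g_{[\beta,\gamma]} .
\end{equation}

\begin{lemm}\label{test}
Let $u\in\tS$ be a solution whose force has spectrum in $|\xi_2|\ge1$. Then, for $j\le-5$,
\[
2^{j(3-2\beta-\gamma)}|J_j(u_1u_2)|\ls2^{j(2+a-2\beta-\gamma)}\widetilde N_j(u)+2^j\n{u\otimes u}_{[\beta,\gamma]} .
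\]
\end{lemm}
\begin{proof}
Test the equation with $\varphi=2^{-j}\nabla^\perp[(\partial_2^{-2}\zeta)(4^jx_1,2^jx_2)]$. The force drops out, so
\[
\int u\otimes u:\nabla\varphi=-\int u\cdot(\Delta+\partial_1)\varphi .
\]
By H\"older's inequality, the right-hand side is
\[
O\big(2^{j(1-a-b)}\widetilde N_j(u)\,4^j\,2^{j(2a+b-3)}\big)=O\big(2^{aj}\widetilde N_j(u)\big).
\]
On the left, $\partial_2\varphi_1$ contributes $-2^jJ_j(u_1u_2)$. The other entries contribute $O(4^j2^{j(2\beta+\gamma-3)}\n{u\otimes u}_{[\beta,\gamma]})$.
\end{proof}

Fix $\chi\in\mathscr S(\R)$ with $\widehat\chi$ even, non-negative, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. For $j\le-5$, let
\[
A_j=\mu_1^a\mu_2^b\,\chi(\mu_1x_1)\chi(\mu_2x_2).
\]
Here $\mu_1=4^j$ if $p_1>2$ or $(p_1,p_2)=(2,\infty)$, and $\mu_1=2^{-5}$ otherwise. Similarly, $\mu_2=2^j$ if $p_2>2$, and $\mu_2=2^{-5}$ otherwise. Given $t_j\ge0$, we define
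\begin{equation}\label{data}
A=\sum_{j\le-5}t_jA_j,\qquad U=\nabla^\perp\big(A\cos(x_1+2x_2)\big),\qquad F=U\otimes e_1-\nabla U .
\end{equation}
The spectrum of $F$ lies in $\{|\xi_1|\le2,\ 1\le|\xi_2|\le3\}$. We have $\D[F]=U$ and $\n F_D\ls\n A_{[a,b]}$.

\begin{lemm}\label{lower}
If the series for $A$ converges in $L^{[a,b]}$, then
\[
|J_j(U_1U_2)|\ge c\,t_j^2\,2^{j(4a_*+2b_*-3)} .
\]
If $q_c<\infty$, then $\n A_{[a,b]}\ls\n{t_j}_{\ell^{2q_c}}$.
\end{lemm}
\begin{proof}
The part of $U_1U_2$ with spectrum in $|\xi_2|\le1$ is $-A^2-\frac12\partial_1A\,\partial_2A$. The second term is odd in $x_1$, so it does not contribute to $J_j$. Since $\widehat\zeta\ge0$ and all $\widehat{A_k}\ge0$,
\[
J_j(A^2)\ge t_j^2J_j(A_j^2)=c\,t_j^2\int\widehat{A_j^2}(4^j\xi_1,2^j\xi_2)\widehat\zeta(\xi)\,d\xi\ge c\,t_j^2\mu_1^{2a-1}\mu_2^{2b-1}.
\]
This is the first claim. For $p=2q_c<\infty$ and $|x|\sim2^{-m}$,
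\[
\sum_jt_j2^{j/p}|\chi(2^jx)|\ls2^{m/p}\sum_j2^{-|j-m|/p}t_j .
\]
So the $L^p(\R)$ norm of the left-hand side is $\ls\n{t_j}_{\ell^p}$, and the same holds with $4^j$ in place of $2^j$. If $p_1>2$, we use this in $x_1$ after the triangle inequality in $L^{p_2}_{x_2}$. If $p_1\le2<p_2$, we use it in $x_2$.
\end{proof}

\section{Proofs of main results}
We begin with uniqueness, which is needed for the other two theorems.

\begin{proof}[Proof of Theorem \ref{T3}]
Write $z^\ell=P_{\le0}z$ and $z^h=P_{>0}z$, and set
\[
|z|_\ell=\n{z^\ell}_X+\sup_j2^{j/4}\n{P_jz^\ell}_4,\qquad \n z_Z=|z|_\ell+\n{z^h}_{\ell^3L^r}.
\]
For $j\ge1$, the kernel of $P_j\D$ is $O(2^j(1+2^j|x|)^{-5})$, so its $\ell^1L^{r'}$ norm is $\ls2^{-j(1-2/r)}$. Together with Lemma \ref{Oseen} and the Bernstein inequality, this gives
\begin{equation}\label{Z}
\begin{gathered}
\n{\D[G]^h}_{\ell^3L^r}\ls\n G_{\ell^3L^{r/2}},\qquad |\D[G]|_\ell\ls\n G_{\ell^2L^1},\\
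|\D[G]|_\ell\ls\n G_3\quad\text{for diagonal }G.
\end{gathered}
\end{equation}
Let $u,\tilde u\in\A$ be solutions and $z=u-\tilde u$. The tensor $z\otimes u+\tilde u\otimes z$ lies in $\ell^2L^{r/2}$, and $\ell^6L^r$ contains no non-zero polynomial. Hence
\[
z=-\D[z\otimes u+\tilde u\otimes z]\in Z .
\]
We show that $\n{\D[z\otimes u]}_Z\ls\delta\n z_Z$. The same argument applies to $\tilde u\otimes z$, so that $z=0$ for small $\delta$.

Decompose $u=V'+w$ by Lemma \ref{dec}, with $V'=u^h+V$. We have $\n u_{\ell^6L^r}\ls\delta$ and $\n z_{\ell^6L^r}\ls\n z_Z$, so \eqref{Z} controls the high-frequency part.

For the seminorm $|\cdot|_\ell$, note that $\n{z^h\otimes u}_{\ell^2L^1}\ls\delta\n z_Z$. The same bound holds for the $(1,1)$ entry of $z^\ell\otimes w$ in $L^3$, and for its other entries in $L^2$. By \eqref{Z}, only $z^\ell\otimes V'$ remains. Only the blocks $P_jV'$ with $j\le3$ contribute, and they satisfy $\n{P_jV'}_4\ls\delta2^{j/2}$. Thus
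\[
\sum_{j\le3}\n{P_{>j-5}z^\ell\otimes P_jV'}_2\ls\sum_{j\le3}\delta2^{j/4}\n z_Z\ls\delta\n z_Z .
\]
Finally, $G_j=P_{\le j-5}z^\ell\otimes P_jV'$ has spectrum in $|\xi|\sim2^j$, and $\n{G_j}_{12/5}\ls\delta2^{j/2}\n z_Z$. Lemma \ref{Oseen} with $p=12/5$ gives
\[
2^{-j/4}\n{\D[G_j]}_6+\n{\D[G_j]}_4+2^{-j/2}\n{\D_2[G_j]}_3\ls\delta\n z_Z .
\]
Hence $|\sum_{j\le3}\D[G_j]|_\ell\ls\delta\n z_Z$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\alpha=1$, $F\in D$ and $\n{\D[F]}_Y\le1/(8C_0)$. By Lemma \ref{bil}, the map $u\mapsto\D[F-u\otimes u]$ is a contraction of the ball $\n u_Y\le1/(4C_0)$. By the same lemma and \eqref{N}, its fixed point lies in $\tS$. Two such fixed points satisfy
\[
\n{u-\tilde u}_{\tS}\le C\n{F-\tilde F}_D+\tfrac12\n{u-\tilde u}_{\tS}.
\]
This proves existence and Lipschitz continuity in (1). Uniqueness in $\tS$ follows from Lemma \ref{emb} and Theorem \ref{T3}.

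For (2), let $\alpha\sim2^n$ with $n\ge0$, and rescale to the force $F_\alpha=\alpha^{-2}F(\cdot/\alpha)$ with parameter $1$. By \eqref{N},
\[
\n{\D[F_\alpha]}_Y\ls\sup_j2^{-\eta|j-n|+a(j-n)_+-aj_+}\n F_{D^1}\ls\alpha^{-\eta}\n F_{D^1}.
\]
So a solution exists for large $\alpha$. Since $p_1,p_2,q<\infty$, we can write $F=F'+F''$ with $F''\in\mathscr S$ and $\n{F'}_{D^1}$ as small as we please. For $\alpha\ge1$ we have $\n{F'_\alpha}_{D^1}\ls\n{F'}_{D^\alpha}\le\n{F'}_{D^1}$ and $\n{F''_\alpha}_2=\alpha^{-1}\n{F''}_2$. Lemma \ref{emb} and Theorem \ref{T3} give uniqueness for large $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Here $\kappa\le0$. Put $\mathcal J_j=2^{j(3-4a_*-2b_*)}J_j$. By \eqref{H}, these functionals are uniformly bounded on $L^{[2a_*,2b_*]}$. If $u\in\tS\cap E$ is a solution with the force \eqref{data}, then Lemmas \ref{test} and \ref{lower} give
\begin{equation}\label{obs}
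t_j^2\ls2^{-\kappa j}\widetilde N_j(u)+2^j\n u_E^2+|\mathcal J_j(u_1u_2-U_1U_2)|\qquad(j\le-5).
\end{equation}
We write $z=u-U=-\D[u\otimes u]$. In Cases 1 and 2 below we have $s>0$ and $a>0$. So \eqref{E} gives, for some $\eta'>0$,
\begin{equation}\label{E'}
\n{\Delta_kf}_E\ls2^{-\eta'|k|}\sup_jN_j(f).
\end{equation}

\emph{Case 1: $2a_*+b_*>1$ and $\max\{p_1,p_2\}>2$.}
Then $a_*,b_*>0$ and $1<q_c<\infty$. Let $\bar q=q$ if $\kappa=0$, and $\bar q=1$ if $\kappa<0$. Since $\bar q<q_c$, there are arbitrarily small sequences $(t_j)\in\ell^{2q_c}\setminus\ell^{2\bar q}$. By Lemma \ref{lower}, the corresponding $F$ is arbitrarily small in $D$.

Suppose that $u\in\tS$ is a solution. By \eqref{L1},
\[
\n{\Delta_kz}_{[\min\{2a_*,1/2\},\,\min\{2b_*,1/2\}]}\ls2^{|k|}\n u_E^2 .
\]
We interpolate this, with a small weight, against \eqref{E'} and sum over $k$. It follows that $z\in L^{[\beta,\gamma]}$ for some $\beta\in[a_*,1/2]$ and $\gamma\in[b_*,1/2]$ with $\theta:=2(\beta-a_*)+\gamma-b_*>0$. Hence
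\[
u_1u_2-U_1U_2=z_1u_2+U_1z_2\in L^{[a_*+\beta,\,b_*+\gamma]}.
\]
By \eqref{H}, the last term of \eqref{obs} is $O(2^{\theta j})$. Thus $(t_j^2)\in\ell^{\bar q}$, a contradiction.

\emph{Case 2: either $p_1<2$, $p_2=\infty$, or $p_1=1$, $p_2\le2$, $q<\infty$.}
Take $A=tA_j$ for a single $j$, with $0<t\le1$. Suppose that $u\in\tS$ is a solution with $\sup_kN_k(u)\le\varepsilon\le1$. Since $a_*=1/2$, estimate \eqref{L1} gives $\n{\Delta_kz}_E\ls\n u_E^2$. Taking the geometric mean with \eqref{E'}, with weights $3/4$ and $1/4$, we get
\[
\n z_E\ls\n u_E^{3/2}\ls\varepsilon^{1/2}\n u_E .
\]
For small $\varepsilon$, it follows that $\n u_E\le2\n U_E\ls t$. The last term of \eqref{obs} is then $O(\varepsilon^{1/2}t^2)$ and can be absorbed. So, for a fixed small $\varepsilon$ independent of $t$ and $j$,
\begin{equation}\label{obs2}
t^2\ls2^{-\kappa j}\widetilde N_j(u)+2^j .
\end{equation}
If $p_2=\infty$, then $\kappa<0$, and \eqref{obs2} fails once $-j$ is large in terms of $t$. This proves (2).

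If $p_1=1$ and $p_2\le2$, then $A_j$ does not depend on $j$. Theorem \ref{T1} for $(1,p_2,\infty)$ shows that every solution in $\tS$ satisfies $\sup_kN_k(u)\ls t$ when $t$ is small. Hence \eqref{obs2} holds for all $j\le-5$. Its right-hand side tends to $0$ as $j\to-\infty$ because $q<\infty$, a contradiction. Together with Case 1, this proves (1).

\emph{Case 3: $2\le p_1<\infty$ and $2a+b_*\le1$.}
Then $\kappa<0$. Write $\n u_*=\n u_{[1/4,1/2]}$ and $\n u_{\mathcal H}=\n u_2+\n{\partial_2u}_2$. By \eqref{L2},
\[
\n{\D[u\otimes v]}_*\ls\n u_*\n v_*,\qquad \n{\D[u\otimes v]}_{\mathcal H}\ls\n u_*\n v_{\mathcal H}+\n u_{\mathcal H}\n v_* .
\]
Also $\n{\Delta_k(u\otimes v)}_{[1,1]}\ls2^{-k_+}\n u_{\mathcal H}\n v_{\mathcal H}$, so \eqref{L1} gives
\begin{equation}\label{HS}
N_k(\D[u\otimes v])\ls2^{ak-k_+}\n u_{\mathcal H}\n v_{\mathcal H}.
\end{equation}
Fix $\Lambda>0$, and take $A=tA_j$ with $t^2=\Lambda2^{-\kappa j}$. As $j\to-\infty$, we have $\n F_D\ls t\to0$ and $\n U_*^2\ls\Lambda2^{aj}\to0$.

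We apply the contraction principle in the norm $\n\cdot_*+\vartheta\n\cdot_{\mathcal H}$, where $\vartheta=\n U_*/\n U_{\mathcal H}$. The bilinear constant does not depend on $\vartheta$. For large $-j$, we obtain solutions $u^\theta$ with forces $\theta F$, $0\le\theta\le1$. They start from $u^0=0$ and depend continuously on $\theta$ in $\mathcal H$. By \eqref{HS}, they are also continuous in $\tS$.

The solution $u=u^1$ satisfies $\n{u-U}_*\ls\n U_*^2$. Lemmas \ref{test} and \ref{lower} and \eqref{H}, with $(\beta,\gamma)=(1/2,1)$, give
\[
\Lambda2^{aj}\ls2^{aj}\n u_{\tS}+2^j\Lambda2^{aj}+(\Lambda2^{aj})^{3/2}.
\]
Thus $\n{u^1}_{\tS}\ge c\Lambda$ for large $-j$. If $c\Lambda>m$, some $u^\theta$ has norm exactly $m$.

\emph{Case 4: $p_1=\infty$.}
Let $\chi_0=\chi(2^{-5}\cdot)$, $(\theta_1,\theta_2,\theta_3)=(1,-2,1)$, $0<t\le1$ and $L\ge0$. Define
\begin{align*}
U&=t\,\nabla^\perp\sum_{n=1}^3\chi_0(x_2-nL)\cos(4^{-n}\theta_nx_1+4^nx_2),\\
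W(x_2)&=-\frac{t^2}2\sum_{n=1}^3\theta_n\int_{-\infty}^{x_2-nL}\chi_0^2,\qquad u=U+We_1 .
\end{align*}
Write $u\otimes u=G+G'$, where $G$ has spectrum in $|\xi_2|\le1$ and $G'$ has spectrum in $3\le|\xi_2|\le130$. The tensor $G$ depends only on $x_2$, and $G_{12}=W'$. So $-W''e_1+\div G$ is a gradient, and $u$ is a solution with force
\[
F=U\otimes e_1-\nabla U+G' .
\]
Since $\n W_\infty\ls t^2$, we have $\n F_D+\n U_S\ls t$ uniformly in $L$.

The map $L\mapsto W$ is continuous into the Schwartz functions of mean zero. These embed in $\dot B^0_{1,1}(\R)\subset\dot B^{b-1}_{p_2,q}(\R)$, so $\n u_S$ is continuous in $L$. For $L=0$ we have $W=0$. As $L\to\infty$, the function $W(L\cdot)$ converges in $\mathscr S'$ to a non-zero multiple of $1_{[1,2]}-1_{[2,3]}$. Hence
\[
\n{We_1}_S\sim L\n{W(L\cdot)}_{\dot B^{b-1}_{p_2,q}}\to\infty .
\]
For every small $t$, some $L$ therefore gives $\n u_S=m$. This proves (3).
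\end{proof}

\end{document}
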